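# Strictly convex and smooth Banach spaces with numerical index one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct real and complex infinite-dimensional Banach spaces with numerical index one that are both strictly convex and smooth. This answers the main question of Kadets, Martín, Merí and Payá (2009). The spaces are midpoint locally uniformly rotund and uniformly rotund in every direction, have the Daugavet property, and can contain any prescribed separable space as an almost isometric complemented subspace. We also show that every strictly convex Banach space is a 1-complemented subspace of a strictly convex Banach space with numerical index one.

## 1. Introduction

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$, and $\mathbb T$ is the set of scalars of modulus one. A Banach space $X$ has *numerical index one*, written $n(X)=1$, if every bounded operator $T$ on $X$ satisfies
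$$\|T\|=\sup\{|f(Tx)|: x\in S_X,\ f\in S_{X^*},\ f(x)=1\}.$$
By [4], this is equivalent to
$$\max_{\omega\in\mathbb T}\|\mathrm{Id}+\omega T\|=1+\|T\|\qquad\text{for every bounded operator }T.\tag{1}$$
The space has the *Daugavet property* if $\|\mathrm{Id}+T\|=1+\|T\|$ for every rank-one $T$.

We use three geometric properties of $X$.

* It is *smooth* if each unit vector has a unique norming functional.
* It is *midpoint locally uniformly rotund* (MLUR) if $x\in S_X$ and $\|x\pm h_n\|\to1$ imply $h_n\to0$.
* It is *uniformly rotund in every direction* (URED) if $x_n-y_n\to0$ whenever $x_n,y_n\in S_X$, $\|x_n+y_n\|\to2$, and all $x_n-y_n$ lie in a fixed one-dimensional subspace.

Each of the last two implies strict convexity.

### Previous results

Kadets, Martín, Merí and Payá [7, §2] proved that if $n(X)=1$ and $\dim X>1$, then $X^*$ is neither smooth nor strictly convex, $X$ is not Fréchet smooth, and $B_X$ has no weakly locally uniformly rotund (WLUR) point. Under the stronger assumption of lushness (see Section 7), they showed that $X$ is not weakly MLUR and, in the real case, is neither strictly convex nor smooth [7, Corollaries 5.4 and 4.6].

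In the positive direction, they embedded every separable strictly convex Banach space in a *non-complete* strictly convex normed space with numerical index one [7, §3]. The completions of those spaces are not strictly convex.

The main question of [7] is whether a Banach space of dimension greater than one with $n(X)=1$ can be strictly convex or smooth. It is repeated in [8, Problem 9.12] and recorded as open in [11].

The analogous question for the Daugavet property was recently solved by Dantas, Kaasik and Perreau [2]. They constructed smooth, weakly MLUR renormings of $L_1[0,1]$ with the Daugavet property, and observed that these are not MLUR. The Daugavet property does not imply numerical index one: $C([0,1],\ell_2^2)$ is a standard counterexample.

### New results

**Theorem A.** *Let $Y\ne\{0\}$ be a real or complex separable Banach space and let $\varepsilon>0$. There is a separable infinite-dimensional Banach space $X$ over the same field such that:*

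1. *$n(X)=1$ and $X$ has the Daugavet property;*
2. *$X$ is smooth;*
3. *$X$ is MLUR and URED, and in particular strictly convex;*
4. *there are operators $J:Y\to X$ and $\pi:X\to Y$ with $\pi J=\mathrm{Id}_Y$, $\|\pi\|\le1$ and $\|J\|\le1+\varepsilon$.*

**Theorem B.** *Every real or complex strictly convex Banach space, separable or not, is isometric to a 1-complemented subspace of a strictly convex Banach space with numerical index one and the Daugavet property.*

Theorem A answers both halves of the question with a single space. It also gives a smooth MLUR space with the Daugavet property, where [2] gives weak MLUR. Theorem B adds completeness and complementation to the numerical-index embedding result of [7], and removes separability.

By the restrictions from [7] quoted above, the usual next strengthenings of Theorem A are false. MLUR cannot be replaced by local uniform rotundity, nor URED by weak uniform rotundity, since both imply WLUR. Smoothness cannot be replaced by Fréchet smoothness, nor by uniform Gâteaux smoothness, which makes the dual strictly convex.

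Theorem A also answers the question at the end of [7, §5]: $n(X)=1$ does not force $|f(x)|=1$ for all extreme points $f$ of $B_{X^*}$ and all weak\*-extreme points $x$ of $B_X$. In our space every unit vector of $\ker f$ is an MLUR point, hence weak\*-extreme.

### Method

We enlarge the space repeatedly, so that old vectors become weak limits of new vectors that are almost *spears* in the sense of [1, 8]. Enlargements in which old vectors are approximated by averages of new ones are familiar from the Daugavet theory [9, 6]. Alternating enlargement with renorming is the scheme of [7, §3]. The perturbations of norms we use are standard [3, Chapter II].

The new ingredient is Lemma 2, an enlargement in which the old space is almost a *semi-$L$-summand* in the sense of Lima [10]. This preserves almost-spears. It also carries rotundity and smoothness from the stages of the construction to the completion.

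For a seminorm $s$ we write
$$\Delta_s(x,y)=s(x)+s(y)-s(x+y)\ge0.$$

## 2. Split subspaces and spears

Let $E$ be a subspace of a normed space $Z$, and let $\lambda\ge1$.

* A vector $w\in Z$ is *$\lambda$-orthogonal to $E$* if $\|v\|+\|w\|\le\lambda\|v+w\|$ for all $v\in E$.
* $E$ is *$\lambda$-split in $Z$* if every $x\in Z$ can be written $x=u+w$ with $u\in E$ and $w$ $\lambda$-orthogonal to $E$. The map $x\mapsto u$ need not be linear.
* A vector $z\in Z$ is a *$\lambda$-spear of $Z$* if $\|x\|+\|z\|\le\lambda\max_{\omega\in\mathbb T}\|x+\omega z\|$ for all $x\in Z$.

**Lemma 1.** *Let $E\subset F\subset Z$ be normed spaces.*

*(a) If $E$ is $\lambda$-split in $F$ and $F$ is $\mu$-split in $Z$, then $E$ is $\lambda\mu$-split in $Z$.*

*(b) If $z$ is a $\lambda$-spear of $F$ and $F$ is $\mu$-split in $Z$, then $z$ is a $\lambda\mu$-spear of $Z$.*

*(c) If the norm of $Z$ is replaced by $\|\cdot\|'$ with $\|\cdot\|\le\|\cdot\|'\le\mu\|\cdot\|$, each of the three properties persists with $\lambda\mu$ in place of $\lambda$.*

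*(d) A $\lambda$-spear of $Z$ is a $\lambda$-spear of the completion $\widehat Z$. If $E$ is complete and $\lambda$-split in $Z$, it is $\lambda'$-split in $\widehat Z$ for every $\lambda'>\lambda$.*

*Proof.* Given $x\in Z$, write $x=x'+w'$ with $x'\in F$ and $w'$ $\mu$-orthogonal to $F$.

(a) Write $x'=u+w$ with $u\in E$ and $w\in F$ $\lambda$-orthogonal to $E$. For $v\in E$,
$$\|v\|+\|w+w'\|\le\lambda(\|v+w\|+\|w'\|)\le\lambda\mu\|v+w+w'\|.$$

(b) For a suitable $\omega\in\mathbb T$,
$$\|x\|+\|z\|\le\|x'\|+\|z\|+\|w'\|\le\lambda(\|x'+\omega z\|+\|w'\|)\le\lambda\mu\|x+\omega z\|.$$

Part (c) is immediate, and the first assertion of (d) follows by continuity.

For the second assertion of (d), take $w=0$ if $x\in E$. Otherwise $d=\operatorname{dist}(x,E)>0$. Given $t>0$, choose $x'\in Z$ with $\|x-x'\|\le td$, and write $x'=u+w'$ with $u\in E$ and $w'$ $\lambda$-orthogonal to $E$. Put $w=x-u$. For $v\in E$ we have $\|v+w\|\ge d$, so
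$$\|v\|+\|w\|\le\lambda\|v+w'\|+td\le\big(\lambda+(\lambda+1)t\big)\|v+w\|.$$
Take $t$ small. ∎

## 3. The enlargement

Let $E$ be a Banach space and $(\xi_k)_{k\in\Gamma}$ a family in $B_E$. Let $1<p<\infty$, $1/p+1/q=1$ and $\rho=2^{1/q}$. Put $Z=E\oplus\ell_p(\Gamma)$ and identify $E$ with $E\oplus\{0\}$.

For a nonnegative $\theta\in\ell_q(\Gamma)$ and $x=(u,a)\in Z$, define
$$P_\theta x=u-\sum_k\theta_ka_k\xi_k,\qquad F_\theta(x)=\|P_\theta x\|+\sum_k\theta_k|a_k|.$$
The sums converge absolutely by Hölder's inequality. Each $P_\theta$ is a linear projection onto $E$, and each $F_\theta$ is a seminorm. Put
$$\Theta=\{\theta\in\ell_q(\Gamma):\theta\ge0,\ \|\theta\|_q\le1\},\qquad N(x)=\sup_{\theta\in\Theta}F_\theta(x).$$
Finally, let $z_k=(\xi_k,e_k)$, where $e_k$ is the $k$-th unit vector.

**Lemma 2.**

*(a) $\max\{\|u\|,\|a\|_p\}\le N(u,a)\le\|u\|+2\|a\|_p$. Thus $N$ is a complete norm extending the norm of $E$.*

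*(b) $E$ is $\rho^2$-split in $(Z,N)$.*

*(c) $N(v+z_k)=\|v\|+1$ for all $v\in E$ and $k\in\Gamma$.*

*(d) Every $z_k$ is a $\rho^2$-spear of $(Z,N)$.*

*Proof.* For each $a$, choose $\theta^a\in\Theta$ with $\sum_k\theta^a_k|a_k|=\|a\|_p$. The lower bounds in (a) follow by taking $\theta=0$ and $\theta=\theta^a$. The upper bound is Hölder's inequality.

For nonnegative $\theta,\theta'\in\ell_q(\Gamma)$, the triangle inequality and the identity $|t|+t=2t_+$ give
$$F_\theta(u,a)\le F_{\theta'}(u,a)+2\sum_k(\theta_k-\theta'_k)_+|a_k|.\tag{2}$$
In particular, $F_\theta$ is nondecreasing in $\theta$. We also use that $2\rho-1\le\rho^2$, and that the coordinatewise maximum of $\theta,\theta'\in\Theta$ satisfies $\|\theta\vee\theta'\|_q\le\rho$.

(b) Given $x=(u,a)$, put $w=x-P_{\theta^a}x$. Then $x-w\in E$, $P_{\theta^a}w=0$, and the second coordinate of $w$ is $a$. Hence
$$N(v+w)\ge F_{\theta^a}(v+w)=\|v\|+\|a\|_p\qquad(v\in E).$$
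For $\theta\in\Theta$, (2) gives
$$F_\theta(w)\le\|a\|_p+2\sum_k\big((\theta\vee\theta^a)_k-\theta^a_k\big)|a_k|\le(2\rho-1)\|a\|_p.$$
Thus $N(w)\le\rho^2\|a\|_p$, and so $\|v\|+N(w)\le\rho^2N(v+w)$.

(c) For $\theta\in\Theta$ we have
$$F_\theta(v+z_k)=\|v+(1-\theta_k)\xi_k\|+\theta_k\le\|v\|+1,$$
with equality for $\theta=e_k$.

(d) If $\theta'\in\rho\Theta$, then (2) and (a) give, for all $(u,a)$,
$$F_{\theta'}(u,a)\le F_{\theta'/\rho}(u,a)+2(\rho-1)\|a\|_p\le\rho^2N(u,a).\tag{3}$$
Fix $x=(u,a)$ and choose $\omega\in\mathbb T$ with $|a_k+\omega|=|a_k|+1$. For $\theta\in\Theta$, let $\theta'=\theta\vee e_k\in\rho\Theta$. Since $\theta'_k=1$, we have $P_{\theta'}z_k=0$. By (3) and monotonicity,
$$\rho^2N(x+\omega z_k)\ge F_{\theta'}(x+\omega z_k)=F_{\theta'}(x)+1\ge F_\theta(x)+1.$$
Take the supremum over $\theta$, and note that $N(z_k)=1$ by (c). ∎

## 4. Iterating the enlargement

Fix $0<\kappa\le1$, and put
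$$\delta_j=\frac{\kappa}{j!}\quad(j\ge1),\qquad \lambda_j=\exp\Big(4\sum_{i>j}\delta_i\Big)\quad(j\ge0).$$
Then $\lambda_0\le\exp(7\kappa)$. Since $\sum_{i>j}\delta_i\le\delta_j/j$ for $j\ge1$, we have
$$\lambda_j-1=o(\delta_j).\tag{4}$$
Define $q_j>1$ by $2^{2/q_j}=\exp\delta_j$, and let $p_j$ be the conjugate exponent.

A *tower over* a nonzero Banach space $Y$ is a sequence of Banach spaces $(E_j,\|\cdot\|_j)$ with $E_0=Y$, in which each $E_j$, $j\ge1$, is obtained in two steps.

**Enlargement.** Choose a family $(\xi_{j,k})_{k\in\Gamma_j}$ that lists each member of a dense subset of the unit ball of $(E_{j-1},\|\cdot\|_{j-1})$ infinitely many times. Apply Section 3 with $p=p_j$. This gives the space $E_j=E_{j-1}\oplus\ell_{p_j}(\Gamma_j)$, a norm $N_j$, and vectors $z_{j,k}$.

**Perturbation.** Choose any norm $\|\cdot\|_j$ on $E_j$ with
$$N_j\le\|\cdot\|_j\le\exp(\delta_j)N_j.\tag{5}$$

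For $x\in E_j$ we have $\|x\|_j\le\|x\|_{j+1}\le\exp(\delta_{j+1})\|x\|_j$. So $\|x\|=\lim_i\|x\|_i$ is a norm on $E_\infty=\bigcup_jE_j$. The *limit of the tower* is the completion $X$ of $E_\infty$. On $E_j$ we have
$$\|\cdot\|_j\le\|\cdot\|\le\lambda_j\|\cdot\|_j\quad(j\ge0),\qquad N_j\le\|\cdot\|\le\exp(2\delta_j)N_j\quad(j\ge1).\tag{6}$$

**Proposition 3.** *Let $X$ be the limit of any tower over $Y$.*

*(a) The inclusion $J:Y\to X$ has norm at most $\lambda_0$ and has a left inverse of norm at most one.*

*(b) $E_j$ is $\lambda_j$-split in $X$, and each $z_{j+1,k}$ is a $\lambda_j$-spear of $X$.*

*(c) $n(X)=1$ and $X$ has the Daugavet property.*

*Proof.* (a) The bound on $J$ is in (6). The maps $(u,a)\mapsto u$ are contractions from $(E_j,\|\cdot\|_j)$ to $(E_{j-1},\|\cdot\|_{j-1})$. Their compositions define a contractive left inverse on $E_\infty$, which extends to $X$.

(b) Use the limit norm throughout. By Lemma 2, Lemma 1(c) and (6), $E_{i-1}$ is $\exp(3\delta_i)$-split in $E_i$, and $z_{i,k}$ is an $\exp(3\delta_i)$-spear of $E_i$. By Lemma 1(a,b), both assertions hold in $E_\infty$ with the constant $\exp(3\sum_{i>j}\delta_i)<\lambda_j$. Apply Lemma 1(d).

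(c) By Lemma 2(c) and (6),
$$1\le\|z_{j+1,k}\|\le\lambda_j,\qquad \|v+z_{j+1,k}\|\ge\|v\|_j+1\quad(v\in E_j).\tag{7}$$

We claim that for every $f\in X^*$ there are vectors $\zeta_j=z_{j+1,k(j)}$ with $f(\zeta_j)\to\|f\|$. Let $t<\|f\|$, and choose $y\in E_\infty$ with $\|y\|\le1$ and $\operatorname{Re}f(y)>t$. For every large $j$, the vector $y$ lies in the unit ball of $(E_j,\|\cdot\|_j)$. So some $\xi$ with $\operatorname{Re}f(\xi)>t$ equals $\xi_{j+1,k}$ for infinitely many $k$. For these $k$,
$$f(z_{j+1,k})=f(\xi)+f(0,e_k).$$
The family $(f(0,e_k))_k$ belongs to $\ell_{q_{j+1}}(\Gamma_{j+1})$, so $\operatorname{Re}f(z_{j+1,k})>t$ for some $k$. Since also $|f(z_{j+1,k})|\le\lambda_j\|f\|$, the claim follows.

Let $T$ be a bounded operator on $X$ and let $g\in S_{X^*}$. Apply the claim to $f=T^*g$. By (7) and (b),
$$\lambda_j^2\max_{\omega}\|\mathrm{Id}+\omega T\|\ge\lambda_j\max_\omega\|\zeta_j+\omega T\zeta_j\|\ge\|\zeta_j\|+\|T\zeta_j\|\ge1+|f(\zeta_j)|.$$
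Letting $j\to\infty$ gives $\max_\omega\|\mathrm{Id}+\omega T\|\ge1+\|T^*g\|$. Taking the supremum over $g$ proves (1).

Finally, let $T=f\otimes x$ with $\|f\|=1$, and take $\zeta_j$ as in the claim. By (7) and the density of $E_\infty$, we have $\|\zeta_j+x\|\to1+\|x\|$. Since $f(\zeta_j)\to1$ and $\|\zeta_j\|\to1$, it follows that $\|\mathrm{Id}+T\|=1+\|x\|$. ∎

## 5. Proof of Theorem A

Choose $\kappa$ so that $\lambda_0\le1+\varepsilon$. As $Y$ is separable, we may take $\Gamma_j=\mathbb N$ for all $j$. The spaces $E_j=Y\oplus\ell_{p_1}\oplus\dots\oplus\ell_{p_j}$ and their topologies are then known before any norms are chosen.

Fix a countable set $D\subset E_\infty\setminus\{0\}$ such that $D\cap E_j$ is dense in $E_j$ for every $j$. Fix $v_j\in D\cap E_j$ so that each element of $D$ equals $v_j$ for infinitely many odd $j$ and for infinitely many even $j$. We now specify the perturbations.

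**Odd $j$.** Take a norm-one functional $\varphi_j$ on $(E_j,N_j)$ with $\varphi_j(v_j)=N_j(v_j)$. Put
$$d_j(x)=\min_{\alpha\in\mathbb K}N_j(x-\alpha v_j),\qquad s_j(x)=\big(N_j(x)^2+|\varphi_j(x)|^2\big)^{1/2},$$
$$\|x\|_j=N_j(x)+\frac{\delta_j}{3}\big(d_j(x)+s_j(x)\big).\tag{8}$$
Since $d_j+s_j\le3N_j$, condition (5) holds.

**Even $j$.** Let $N_j^*$ be the dual norm of $N_j$, and define a norm on $E_j^*$ by
$$(\|f\|_j^*)^2=\frac1{1+\delta_j}\Big(N_j^*(f)^2+\delta_j\frac{|f(v_j)|^2}{N_j(v_j)^2}\Big).\tag{9}$$
It is weak\* lower semicontinuous and lies between $(1+\delta_j)^{-1/2}N_j^*$ and $N_j^*$. It is therefore the dual of a norm $\|\cdot\|_j$ satisfying (5).

Let $X$ be the limit of this tower. It is infinite-dimensional, and $D$ is dense in it. Proposition 3 gives assertions 1 and 4 of the theorem.

### Smoothness

Let $x\in S_X$ and $f,g\in S_{X^*}$ satisfy $f(x)=g(x)=1$. Fix $v\in D$, and let $j\to\infty$ through the even integers with $v_j=v$.

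Write $x=u_j+w_j$ with $u_j\in E_j$ and $w_j$ $\lambda_j$-orthogonal to $E_j$. Then
$$\|u_j\|+\|w_j\|\le\lambda_j,\qquad\|w_j\|\le\lambda_j\operatorname{dist}(x,E_j)\to0.$$
In particular, $\|u_j\|_j\to1$. Moreover,
$$\operatorname{Re}(f+g)(u_j)\ge2-2\|w_j\|\ge2\|u_j\|_j-2(\lambda_j-1).$$
By (4) and (6), the restrictions of $f$ and $g$ to $E_j$ satisfy
$$\|f\|_j^*,\ \|g\|_j^*\le1+o(\delta_j),\qquad\|f+g\|_j^*\ge2-o(\delta_j).$$
Now use (9), the inequality $N_j^*(f+g)^2\le2N_j^*(f)^2+2N_j^*(g)^2$, and the parallelogram law for scalars:
$$\frac{\delta_j}{1+\delta_j}\,\frac{|(f-g)(v)|^2}{N_j(v)^2}\le2(\|f\|_j^*)^2+2(\|g\|_j^*)^2-(\|f+g\|_j^*)^2=o(\delta_j).$$
Since $N_j(v)\le\|v\|$, this forces $f(v)=g(v)$. As $D$ is dense, $f=g$.

### Rotundity

We prove the following statement.

> **(R)** Let $x_n,y_n\in S_X$ satisfy $\|x_n+y_n\|\to2$. If, for some $\sigma\in\{-1,1\}$, the sequence $x_n+\sigma y_n$ converges in norm, then $x_n-y_n\to0$.

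The case $\sigma=1$, applied to the normalizations of $x\pm h_n$, gives MLUR. The case $\sigma=-1$ gives URED, because bounded subsets of a one-dimensional space are relatively compact.

The hypotheses of (R) pass to subsequences, so it suffices to show that $\liminf\|x_n-y_n\|=0$. Let $h=\lim(x_n+\sigma y_n)$. Fix $0<\eta<1/2$ and $v\in D$ with $\|h-v\|<\eta$.

Let $j\to\infty$ through the odd integers with $v_j=v$. For each such $j$, choose $n(j)\ge j$ so that $x=x_{n(j)}$ and $y=y_{n(j)}$ satisfy
$$2-\|x+y\|\le\delta_j/j,\qquad\|x+\sigma y-v\|<\eta.$$
Write $x=u+w$ and $y=u'+w'$, with $u,u'\in E_j$ and with $w,w'$ $\lambda_j$-orthogonal to $E_j$. We suppress the dependence of these vectors on $j$. We have
$$1\le\|u\|+\|w\|\le\lambda_j,\qquad1\le\|u'\|+\|w'\|\le\lambda_j.\tag{10}$$

Since $\|u+u'\|\ge\|x+y\|-\|w\|-\|w'\|$, it follows that
$$\Delta_{\|\cdot\|}(u,u')\le2\lambda_j-\|x+y\|=o(\delta_j).$$
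By (4) and (6), also $\Delta_{\|\cdot\|_j}(u,u')=o(\delta_j)$. Each seminorm in (8) contributes a nonnegative amount to this quantity. Therefore
$$\Delta_{d_j}(u,u')\to0,\qquad\Delta_{s_j}(u,u')\to0.\tag{11}$$

Put $r=u+\sigma u'-v\in E_j$. Then $\|r+w+\sigma w'\|<\eta$. The orthogonality of $w$ and of $\sigma w'$ to $E_j$ gives
$$\|r\|+\|w\|\le\lambda_j(\|w'\|+\eta),\qquad\|r\|+\|w'\|\le\lambda_j(\|w\|+\eta).$$
Together with (10), these yield
$$\|r\|+\big|\|u\|-\|u'\|\big|\le\eta+o(1).\tag{12}$$

**Case $\sigma=-1$.** In the Euclidean space $\mathbb R\times\mathbb K$, consider
$$A_j=(N_j(u),\varphi_j(u)),\qquad A_j'=(N_j(u'),\varphi_j(u')).$$
We have $|A_j|=s_j(u)$, $|A_j'|=s_j(u')$ and $|A_j+A_j'|\ge s_j(u+u')$. Pass to a subsequence along which $A_j\to(t,\beta)$ and $A_j'\to(t',\beta')$.

By (11), these limits give equality in the Euclidean triangle inequality. So they lie on a common ray from the origin. Since $|\beta|\le t$ and $|\beta'|\le t'$, this implies $|\beta-\beta'|\le|t-t'|$. By (6) and (12), $|t-t'|\le\eta$. Hence
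$$\|v\|=\lim N_j(v)=\lim|\varphi_j(u)-\varphi_j(u')-\varphi_j(r)|\le|\beta-\beta'|+\limsup\|r\|\le2\eta.$$
Thus $\|h\|\le3\eta$. As $\eta$ is arbitrary, $h=0$.

**Case $\sigma=1$.** Here $\|h\|=2$, so by (12),
$$\|u+u'\|\ge\|v\|-\|r\|\ge2-2\eta-o(1).$$
By (10), $\|w\|+\|w'\|\le2\eta+o(1)$. Also $d_j(u+u')\le\|r\|$, so (11) and (12) give
$$d_j(u)+d_j(u')\le\eta+o(1).$$
Put $\hat v=v/\|v\|$. By the last two estimates and (6), there are scalars $\alpha,\alpha'$, depending on $j$, with
$$\|x-\alpha\hat v\|+\|y-\alpha'\hat v\|\le3\eta+o(1).$$
For large $j$ it follows that $|\alpha|,|\alpha'|\le1+4\eta$ and $|\alpha+\alpha'|\ge2-4\eta$. Hence
$$|\alpha-\alpha'|^2\le4(1+4\eta)^2-(2-4\eta)^2\le72\eta.$$
So $\liminf\|x_n-y_n\|\le4\eta+9\sqrt\eta$. Letting $\eta\to0$ proves (R), and with it Theorem A. ∎

## 6. Proof of Theorem B

Let $Y$ be strictly convex. We may assume $Y\neq\{0\}$. Build a tower over $Y$ with the following perturbations. For $(u,a)\in E_{j-1}\oplus\ell_{p_j}(\Gamma_j)$, put
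$$M_j(u,a)=\big(\|u\|_{j-1}^2+\|a\|_{p_j}^2\big)^{1/2}+2\|a\|_{p_j},$$
and let
$$\|\cdot\|_j=(1-t_j)N_j+t_jM_j,\qquad t_j=\delta_j/3.$$
By Lemma 2(a), $N_j\le M_j\le4N_j$, so (5) holds.

Each $\|\cdot\|_j$ extends $\|\cdot\|_{j-1}$, so all the $E_j$ sit isometrically in the limit $X$. By Proposition 3, $Y$ is 1-complemented in $X$, $n(X)=1$, and $X$ has the Daugavet property.

An $\ell_2$-sum of two strictly convex spaces is strictly convex, and adding a seminorm to a strictly convex norm preserves strict convexity. By induction, every $E_j$ is strictly convex. It remains to pass to the completion. Write $\Delta=\Delta_{\|\cdot\|}$.

Let $\Theta_j$ be the set $\Theta$ of Section 3 at stage $j$, with the weak topology of $\ell_{q_j}(\Gamma_j)$. It is compact. For $\theta\in\Theta_j$, the projection $P_\theta:E_j\to E_{j-1}$ is contractive, because $\|P_\theta x\|\le N_j(x)\le\|x\|$.

For fixed $x=(u,a)$, the map $\theta\mapsto P_\theta x$ is norm-continuous on $\Theta_j$, and $\theta\mapsto F_\theta(x)$ is continuous. This is clear when $a$ is finitely supported, and follows in general by uniform approximation.

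Let $\Omega=\prod_{i\ge1}\Theta_i$, a compact space. For $\gamma=(\theta^i)\in\Omega$ and $m>j$, put
$$Q_j^\gamma x=P_{\theta^{j+1}}P_{\theta^{j+2}}\cdots P_{\theta^m}x\qquad(x\in E_m).$$
These definitions are consistent as $m$ varies. They extend to a contractive projection $Q_j^\gamma$ of $X$ onto $E_j$. For each $x\in X$, the map $\gamma\mapsto Q_j^\gamma x$ is continuous, again by uniform approximation, and
$$\|x-Q_j^\gamma x\|\le2\operatorname{dist}(x,E_j).\tag{13}$$

Let $c=\prod_i(1-t_i)>0$. We claim that
$$\Delta(x,y)\ge c\,\min_{\gamma\in\Omega}\Delta(Q_j^\gamma x,Q_j^\gamma y)\qquad(x,y\in X,\ j\ge0).\tag{14}$$
If $x,y\in E_m$ with $m>j$, choose $\theta\in\Theta_m$ with $F_\theta(x+y)=N_m(x+y)$. Then
$$\Delta(x,y)\ge(1-t_m)\Delta_{N_m}(x,y)\ge(1-t_m)\Delta_{F_\theta}(x,y)\ge(1-t_m)\Delta(P_\theta x,P_\theta y).$$
Iterating down to $E_j$ proves (14) for $x,y\in E_\infty$. Both sides of (14) are Lipschitz in $(x,y)$, so it holds on $X$.

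Now let $x,y\in S_X$ satisfy $\|x+y\|=2$. By (14) and (13), there are $x_j,y_j\in E_j$ with $\Delta(x_j,y_j)=0$, $x_j\to x$ and $y_j\to y$. Strict convexity of $E_j$ gives $\|y_j\|x_j=\|x_j\|y_j$. In the limit, $x=y$. ∎

## 7. A remark on complex lush spaces

A space $X$ is *lush* if for all $x,y\in S_X$ and $\varepsilon>0$ there is $f\in S_{X^*}$ such that the slice $S=\{z\in B_X:\operatorname{Re}f(z)>1-\varepsilon\}$ contains $x$, and $y$ is within $\varepsilon$ of the absolutely convex hull of $S$. The spaces of Theorem A are MLUR, so they are not lush by [7, Corollary 5.4].

Real lush spaces of dimension greater than one are not smooth, and [7, §4] asks about the complex case. Classical function theory already shows that the complex statement fails.

**Proposition 4.** *The complex space $L^1/H_0^1$ on the unit circle is lush and smooth.*

*Proof.* Its dual is $H^\infty$, under the pairing $\langle f,[k]\rangle=\int fk\,dm$.

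Smoothness is the classical uniqueness of dual extremal functions [5, Chapter IV, §1]. Every nonzero coset has a representative $k$ of minimal norm. A norming $f$ satisfies $fk=|k|$ almost everywhere. This determines $f$ on a set of positive measure, and hence determines it as an element of $H^\infty$.

For lushness, fix a unit vector $x$ and $\varepsilon>0$. By Carathéodory's theorem [5, Chapter I, §2], finite Blaschke products are weak\* dense in $B_{H^\infty}$. Choose one, $b$, with $\operatorname{Re}\langle b,x\rangle>1-\varepsilon$.

The slice defined by $b$ contains $x$ and the cosets of all the functions $\bar b\,\mathbf 1_A/m(A)$ with $m(A)>0$. The absolutely convex hull of these functions is dense in $B_{L^1}$. So the absolutely convex hull of the slice is dense in the unit ball of the quotient. ∎
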